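\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,enumerate,tikz,hyperref}
\usepackage[margin=1.2in]{geometry}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\IC}{\mathbb C}
\newcommand{\IE}{\mathbb E}
\newcommand{\IF}{\mathbb F}
\newcommand{\barox}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\makeatletter\let\c@equation=\c@theorem\makeatother

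\title{Fusion of defects as a relative commutant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartels, Douglas, and Henriques proved that two defects can be fused over a conformal net of finite index, that the fused defect satisfies Haag duality, and that its vacuum sector is the Connes fusion of the vacuum sectors of its factors. We give a short proof of all three statements. We realize the fused algebra as the relative commutant of one subfactor in the ordinary tensor product of the two defects, and the Connes fusion as the standard form of that relative commutant. The finite index hypothesis serves only to supply a conditional expectation. The argument applies directly to reducible defects, and it equips the Connes fusion with a canonical self-dual cone.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
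\renewcommand{\thesubsection}{\Alph{subsection}}

A conformal net describes a conformal field theory by assigning a von Neumann algebra to every interval. A defect describes two such theories meeting at a point. Bartels, Douglas, and Henriques \cite{BDH3} introduced defects, together with a way of composing them, as the $1$-morphisms of a $3$-category. The composite takes only a few lines to define. The proof that it is a defect, and the computation of its vacuum sector, run through Chapters 3--6 of their memoir. In this paper we obtain these results by a direct argument.

\subsection{Fusion of defects}
Let $\cA$, $\cB$, $\cC$ be conformal nets, with $\cB$ irreducible and of finite index. Let $D$ be an $\cA$-$\cB$-defect and $E$ a $\cB$-$\cC$-defect. We draw their vacuum sectors $H$ and $K$ as adjacent squares, and we form the Connes fusion over the algebra of the common side $I$:
\[
\cH:=H\boxtimes_{\cB(I)}K\;=\;
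\begin{tikzpicture}[scale=.08,baseline=(current bounding box.center)]
\filldraw[fill=black!15] (0,0) rectangle (24,12);
\draw (12,0)--(12,12);
\node at (6,6) {$H$};\node at (18,6) {$K$};
\node at (-3,6) {$\scriptstyle\cA$};\node at (27,6) {$\scriptstyle\cC$};
\node at (6,14.5) {$\scriptstyle D$};\node at (12,14.5) {$\scriptstyle\cB$};\node at (18,14.5) {$\scriptstyle E$};
\node at (6,-2.5) {$\scriptstyle D$};\node at (12,-2.5) {$\scriptstyle\cB$};\node at (18,-2.5) {$\scriptstyle E$};
\end{tikzpicture}\;.
\]
The composite $D\circledast_\cB E$ assigns to the upper half of the standard circle the algebra $P$ generated on $\cH$ by the upper half of the boundary of this rectangle. The lower half of the boundary gives a right action of $P$. The three main theorems of \cite{BDH3} are as follows.

\begin{introthm}[Fusion of defects]\label{thmA}
The functor $D\circledast_\cB E$ satisfies the axioms of an $\cA$-$\cC$-defect.
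\end{introthm}

\begin{introthm}[The $1\boxtimes1$-isomorphism]\label{thmB}
The vacuum sector $L^2P$ of $D\circledast_\cB E$ is canonically unitarily isomorphic to $\cH$.
\end{introthm}

\begin{introthm}[Haag duality]\label{thmC}
On $\cH$, the commutant of the left action of $P$ is the right action of $P$.
\end{introthm}

\noindent They are Theorems 1.44, 6.2, and 5.2 of \cite{BDH3}, and we prove them below as Theorems~\ref{thm:defect}, \ref{thm:omega}, and~\ref{thm:haag}. All three follow quickly from one statement, Theorem~\ref{thm:standard}: the bimodule $\cH$ is canonically a standard form for $P$.

\subsection{The fused algebra as a relative commutant}
The ordinary tensor product $H\otimes K$ is the standard form of an algebra $M$, namely the tensor product of the algebras of the upper halves of the two squares. We shall find a subfactor $Q\subset M$, constructed from $\cB$ alone, such that
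\[
P\;\cong\;Q'\cap M\qquad\text{and}\qquad
\cH\;\cong\;\Hom_{Q,Q}(L^2Q,\,L^2M).
\]
Whenever a subfactor is the range of a faithful normal conditional expectation, the space on the right is a standard form for its relative commutant (Section~\ref{sec:relcom}).

To construct $Q$, we first replace both defects by the net $\cB$. Then $Q$ comes from the two-interval inclusion of $\cB$, and the two isomorphisms come from Haag duality for $\cB$ and the gluing of its vacuum sectors (Section~\ref{sec:vacuum}). The factor $Q$ is supported near the common side $I$, where $H$ and $K$ are just modules over $\cB$. This allows us to transfer both isomorphisms to arbitrary defects (Section~\ref{sec:main}).

\subsection{Earlier work}
The only earlier proof that we know is the one in \cite{BDH3}. It first uses index estimates to show that $P$ has finite-dimensional center when $D$ and $E$ are irreducible. It then builds an isometry $L^2P\to\cH$ from `keyhole' and `keystone' variants of Connes fusion. That step relies on the decomposition of the Hilbert space of an annulus \cite{KLM} and on the functoriality of $L^2$ for finite homomorphisms \cite{BDH0}. Haag duality and surjectivity come from comparing the matrices of statistical dimensions of six inclusions, and reducible defects are treated by disintegration. Our proof needs none of these steps and quotes no result of \cite{BDH3}.

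The geometric idea of opening a hole between the two squares is due to \cite{BDH3}. Our $Q$ corresponds to the arc over their keyhole, and applying $\Hom_{Q,Q}(L^2Q,-)$ corresponds to inserting their keystone. What we add is to place $Q$ inside $M$ and to recognize the result as the standard form of a relative commutant. Proposition~\ref{prop:standard} is a Hilbert space version of the classical relation between conditional expectations and states on the relative commutant \cite{CD}, and we claim no novelty for it. The two-interval inclusion was studied in \cite{Xu,KLM}. For a related composition of extensions of nets, using $Q$-systems, see \cite{BKLR}.

The introduction of \cite{BDH3} ends by asking for a self-dual cone in $\cH$. Our construction provides one, and Proposition~\ref{prop:assoc} uses it to prove associativity. The conjecture of \cite{BDH3} that the finite index hypothesis can be dropped is not settled here.

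\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\section{Defects}\label{sec:defects}

This section recalls the definitions of \cite[Ch.~1]{BDH3} and fixes notation. The background we use on von Neumann algebras and conformal nets is stated in Appendices~\ref{app:vN} and~\ref{app:nets}. Hilbert spaces and preduals are separable, and homomorphisms are normal and unital. Left and right actions on a bimodule are denoted $\lambda$ and $\rho$.

\subsection{Definition of defects}
A \emph{bicolored interval} is an oriented interval $X$ that is white, black, or \emph{genuinely bicolored}. In the last case an interior point divides it into a white part $X_\circ$ and a black part $X_\bullet$, and a germ of coordinate is given at that point, negative on the white side. Morphisms are the embeddings that respect colors and coordinates. A genuinely bicolored circle has two such points.

\begin{definition}\label{def:defect}
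An \emph{$\cA$-$\cB$-defect} is a functor $D$ from bicolored intervals to von Neumann algebras that equals $\cA$ on white intervals and $\cB$ on black ones, and that takes orientation-reversing maps to antihomomorphisms. It must satisfy four axioms.
\begin{enumerate}[(i)]
\item \emph{Isotony.} Embeddings between genuinely bicolored intervals induce injections.
\item \emph{Locality.} Subintervals of $X$ with disjoint interiors give commuting subalgebras of $D(X)$.
\item \emph{Strong additivity.} Two subintervals that cover $X$ give subalgebras that generate $D(X)$.
\item \emph{Vacuum sector.} Let $j$ be an orientation-reversing involution of a genuinely bicolored circle that respects colors and coordinates and fixes the ends of a genuinely bicolored interval $X$. Let $D(X)$ act on $L^2D(X)$ by $\lambda$, and let $D(jX)$ act by $\rho\circ D(j)$. If $X_0\subset X$ is white or black and contains an end of $X$, then the actions of $D(X_0)$ and $D(jX_0)$ extend to $D(X_0\cup jX_0)$.
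\end{enumerate}
\end{definition}

\subsection{Vacuum sectors}
Consider the counterclockwise circles
\[
S_l:=\partial([0,1]\times[0,1]),\qquad S_r:=\partial([1,2]\times[0,1]),\qquad S_b:=\partial([0,2]\times[0,1]),
\]
and put $I:=S_l\cap S_r$. We parametrize $S_l$ and $S_r$ by arc length, and we color each white on its left half and black on its right half. Both are copies of the standard bicolored circle $S^1$. From now on $j$ is the reflection in the line $y=\frac12$, and the subscripts $\top$ and $\bot$ denote the parts above and below that line.

We cut $S_l$ at $x=\frac34$ and $S_r$ at $x=\frac54$, obtaining inner arcs $U_l$, $U_r$ and outer arcs $V_l$, $V_r$:
\[
\begin{tikzpicture}[scale=.12]
\draw (9,12)--(0,12)--(0,0)--(9,0);
\draw[ultra thick] (9,12)--(12,12)--(12,0)--(9,0);
\draw (19,12)--(28,12)--(28,0)--(19,0);
\draw[ultra thick] (19,12)--(16,12)--(16,0)--(19,0);
\node at (-3,6) {$V_l$};\node at (9,6) {$U_l$};
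\node at (19,6) {$U_r$};\node at (31,6) {$V_r$};
\node at (10.5,14.3) {$m_l$};\node at (17.5,14.3) {$m_r$};
\end{tikzpicture}
\]
Here $m_l:=[\frac34,1]\times\{1\}$ and $m_r:=[1,\frac54]\times\{1\}$. Set
\[
m:=m_l\cup m_r,\qquad T_l:=V_{l,\top}\cup m_l,\qquad T_r:=m_r\cup V_{r,\top},
\]
so that $S_{b,\top}=T_l\cup T_r$.

The \emph{vacuum sectors} of an $\cA$-$\cB$-defect $D$ and a $\cB$-$\cC$-defect $E$ are
\[
H:=L^2D(S_{l,\top})\qquad\text{and}\qquad K:=L^2E(S_{r,\top}).
\]
By the vacuum axiom, $\cB(U_l)$ acts on $H$. This algebra is generated by its upper and lower halves, so it commutes with the left and right actions of $D(V_{l,\top})$. In the same way $\cB(I)$ commutes with the left and right actions of $D(T_l)$.

The space $H$ is also a faithful $D(T_l\cup I)$-module. To see this, take a diffeomorphism $\varphi$, supported in the interior of $U_l$, that moves $T_l\cup I$ into $S_{l,\top}$, and let the unitary $u\in\cB(U_l)$ implement it. The action $a\mapsto u^*\lambda(D(\varphi)a)u$ is faithful by isotony, and it extends the given actions of $D(V_{l,\top})$ and $\cB(m_l\cup I)$. The mirror images of these statements, in the horizontal and vertical axes of the rectangle, hold as well.

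\subsection{Composition of defects}
Given a genuinely bicolored interval $X$, use its coordinate to form
\[
X^+:=X_\circ\cup[0,\tfrac12]\;\subset\;X_\circ\cup[0,\tfrac32]=:X^{++},\qquad
{}^+\!X:=[-\tfrac12,0]\cup X_\bullet\;\subset\;[-\tfrac32,0]\cup X_\bullet=:{}^{++}\!X.
\]
The added pieces are black in $X^{++}$ and white in ${}^{++}\!X$. Identify $I$ isometrically with $[\frac12,\frac32]$ and with $[-\frac32,-\frac12]$, sending its top end to $\pm\frac12$.

\begin{definition}\label{def:fusion}
The functor $D\circledast_\cB E$ equals $\cA$ on white intervals and $\cC$ on black intervals. For $X$ genuinely bicolored,
\[
(D\circledast_\cB E)(X):=D(X^+)\vee E({}^+\!X),
\]
acting on the fusion over $\cB(I)$ of a faithful $D(X^{++})$-module and a faithful $E({}^{++}\!X)$-module.
\end{definition}

The result does not depend on the modules, because any two faithful modules become isomorphic after tensoring with $\ell^2$. For $X=S^1_\top$ we have $X^+=T_l$ and ${}^+\!X=T_r$, and we may use the modules $H$ and $K$. Thus, on $\cH:=H\boxtimes_{\cB(I)}K$,
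\[
\begin{split}
P:=(D\circledast_\cB E)(S^1_\top)&=\lambda D(T_l)\vee\lambda E(T_r),\\
(D\circledast_\cB E)(S^1_\bot)&=\rho D(T_l)\vee\rho E(T_r).
\end{split}
\]
The reflection $j$ induces the anti-isomorphism $\lambda(a)\mapsto\rho(a)$ between these algebras, and this makes $\cH$ a $P$--$P$-bimodule.

\section{The standard form of a relative commutant}\label{sec:relcom}

Let $Q$ be a factor. For a $Q$--$Q$-bimodule $\mathcal X$, write
\[
\mathcal X^Q:=\Hom_{Q,Q}(L^2Q,\mathcal X).
\]
This is a Hilbert space with inner product $\langle s,t\rangle:=t^*s\in Z(Q)=\IC$. Evaluation at any unit vector of $L^2Q$ embeds it isometrically into $\mathcal X$. A bimodule map $\mathcal X\to\mathcal Y$ induces a map $\mathcal X^Q\to\mathcal Y^Q$ by composition, compatibly with adjoints.

If $Q\subset M$, then $Q'\cap M$ acts on $(L^2M)^Q$ from the left and from the right. We equip $(L^2M)^Q$ with the involution $t\mapsto J_M\,t\,J_Q$, and we call $t$ \emph{positive} if it maps $L^2_+Q$ into $L^2_+M$.

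\begin{proposition}\label{prop:standard}
Let $Q\subset M$ be a subfactor, let $R:=Q'\cap M$, and fix a faithful normal state $\phi$ on $Q$. Assume that
\begin{equation}\label{eq:dense}
\text{the vectors $(t\xi)x$, for $t\in(L^2M)^Q$, $\xi\in L^2Q$, $x\in M$, are total in $L^2M$.}
\end{equation}
Then the bimodule $(L^2M)^Q$, with the above involution and cone, is a standard form for $R$. Moreover, there is a normal conditional expectation $\IE_M\colon M\to R$ such that
\begin{equation}\label{eq:E}
\big\langle\IE_M(x)s,\,t\big\rangle=\big\langle x\,s\sqrt\phi,\;t\sqrt\phi\,\big\rangle
\qquad\text{for $x\in M$ and $s,t\in(L^2M)^Q$.}
\end{equation}
The assumption \eqref{eq:dense} holds if there is a faithful normal conditional expectation $M\to Q$.
\end{proposition}

\begin{proof}
Let $\IF\colon M\to Q$ be any faithful normal conditional expectation, and put $\omega:=\phi\circ\IF$. Takesaki's theorem (Appendix~\ref{app:takesaki}) gives an element $t_\omega\in(L^2M)^Q$ with $t_\omega\sqrt\phi=\sqrt\omega$. Since $\sqrt\omega M$ is dense, the last assertion follows.

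Now assume \eqref{eq:dense}. Choose an orthonormal basis $(t_n)$ of $(L^2M)^Q$ and numbers $p_n>0$ with sum $1$. For $x\in M$, the operator $t_n^*xt_n$ commutes with the right action of $Q$ and so lies in $Q$. Hence
\[
\IF(x):=\sum_np_n\,t_n^*xt_n
\]
is a normal conditional expectation onto $Q$. If $\IF(x^*x)=0$, then $xt_n=0$ for all $n$, and $x=0$ by \eqref{eq:dense}. So $\IF$ is faithful, and we define $\omega$ and $t_\omega$ as above. The modular group of $\omega$ preserves $Q$, and therefore preserves $R$. Takesaki's theorem then identifies $L^2R$ with the closure of $\sqrt\omega R$ in $L^2M$, and it provides an expectation $\IE_M$, given by compression to that subspace.

We claim that the isometry $t\mapsto t\sqrt\phi$ has range $L^2R$. Its range is closed and contains $(t_\omega r)\sqrt\phi=\sqrt\omega\,r$ for all $r\in R$. For the other inclusion, note that
\[
p_n\big\|x\,t_n\sqrt\phi\,\big\|^2\le\omega(x^*x)=\big\|x\sqrt\omega\,\big\|^2\qquad\text{for all $x\in M$.}
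\]
The map $x\sqrt\omega\mapsto x\,t_n\sqrt\phi$ is thus bounded and left $M$-linear, so it is right multiplication by some $y\in M$. Taking $x\in Q$ shows that $t_n\xi=(t_\omega\xi)y$ for all $\xi\in L^2Q$. For $a\in Q$ we obtain
\[
\sqrt\omega\,ya=(t_n\sqrt\phi\,)a=t_n(\sqrt\phi\,a)=\big(t_\omega(\sqrt\phi\,a)\big)y=\sqrt\omega\,ay.
\]
Therefore $y\in R$ and $t_n\sqrt\phi=\sqrt\omega\,y\in L^2R$, as claimed.

The resulting unitary $(L^2M)^Q\to L^2R$ respects both actions of $R$ and the involutions. It also respects the cones. Indeed, the vectors $a\sqrt\phi\,a^*$ are dense in $L^2_+Q$, so $t$ is positive exactly when $t\sqrt\phi\in L^2_+M\cap L^2R=L^2_+R$. Finally, \eqref{eq:E} is the description of $\IE_M$ as a compression.
\end{proof}

\section{The case of identity defects}\label{sec:vacuum}

From now on $\cB$ is irreducible and has finite index. Let $H_l$ and $H_r$ be its vacuum sectors on $S_l$ and $S_r$, and put
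\[
\begin{split}
N&:=\cB(S_{l,\top})\barox\cB(S_{r,\top}),\\
N_0&:=\cB(V_{l,\top})\barox\cB(V_{r,\top}),\\
C&:=\cB(U_{l,\top})\barox\cB(U_{r,\top}).
\end{split}
\]
Then $L^2N=H_l\otimes H_r$. Strong additivity and Haag duality give $N=N_0\vee C$ and $C=N_0'\cap N$.

\subsection{The subfactor $Q$}
We begin with a standard consequence of the split property.

\begin{lemma}\label{lem:infinite}
The factors $\cB(X)$ are either all equal to $\IC$ or all infinite.
\end{lemma}

\begin{proof}
They are all isomorphic. Suppose that they are finite, and let $X_0$ be an interval in the interior of $X$. By the split property, the left and right actions of $\cB(X_0)$ on $L^2\cB(X)$ extend to $\cB(X_0)\barox\cB(X_0)^{\mathrm{op}}$. Using the trace we obtain an irreducible subrepresentation $L^2\cB(X_0)$. So this finite factor is of type~I, hence finite-dimensional. As $\cB(X)$ contains a copy of $\cB(X)\otimes\cB(X)$, its dimension is $1$.
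\end{proof}

Let $S$ be the circle made of the four consecutive intervals $S_{b,\top}$, $S_{l,\bot}$, $q:=[0,1]$, and $S_{r,\bot}$, glued by arc length. It is obtained from the rectangle by making a slit along $I_\bot$ and inserting $q$ at the tip. The two intervals
\[
Y_l:=V_{l,\top}\cup S_{l,\bot}\qquad\text{and}\qquad Y_r:=V_{r,\top}\cup S_{r,\bot}
\]
can be viewed either in $S$ or in $S_l\sqcup S_r$:
\[
S\;=\;
\begin{tikzpicture}[scale=.11,baseline=15pt]
\draw[ultra thick] (9,12)--(0,12)--(0,0)--(10.5,0)--(10.5,6);
\draw[ultra thick] (15,12)--(24,12)--(24,0)--(13.5,0)--(13.5,6);
\draw (9,12)--(15,12) (10.5,6)--(13.5,6);
\node at (12,14) {$m$};\node at (12,8.2) {$q$};
\node at (4,6) {$Y_l$};\node at (20,6) {$Y_r$};
\end{tikzpicture}
\qquad\qquad S_l\sqcup S_r\;=\;
\begin{tikzpicture}[scale=.11,baseline=15pt]
\draw[ultra thick] (9,12)--(0,12)--(0,0)--(12,0)--(12,6);
\draw[ultra thick] (18,12)--(27,12)--(27,0)--(15,0)--(15,6);
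\draw (9,12)--(12,12)--(12,6) (18,12)--(15,12)--(15,6);
\node at (4,6) {$Y_l$};\node at (23,6) {$Y_r$};
\end{tikzpicture}
\]
Their complement is $m\sqcup q$ in the first picture and $U_{l,\top}\sqcup U_{r,\top}$ in the second.

\begin{proposition}\label{prop:Q}
There is a unitary $w\colon H_0(S)\to H_l\otimes H_r$ that intertwines the actions of $\cB(Y_l)\barox\cB(Y_r)$. For any such $w$, put $Q:=w\,\cB(q)\,w^*$, and put $\iota(a):=waw^*$ for $a\in\cB(S_{b,\top})$. Then:
\begin{enumerate}[\rm(a)]
\item $Q\subset C$ and $Q'\cap C=\iota\cB(m)$;
\item $\iota$ is an isomorphism onto $Q'\cap N$, and it restricts to the standard inclusions on $\cB(V_{l,\top})$ and $\cB(V_{r,\top})$;
\item there is a faithful normal conditional expectation $N\to Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
The factor $\cB(Y_l)\barox\cB(Y_r)$ acts on $H_0(S)$ by the split property, and its commutant there contains $\cB(q)$. Its commutant on $H_l\otimes H_r$ is $C$, by Haag duality. By Lemma~\ref{lem:infinite}, either both commutants are infinite or both Hilbert spaces are one-dimensional. In either case $w$ exists (Appendix~\ref{app:modules}).

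Taking commutants, we find that on $H_0(S)$
\[
w^*Cw=\big(\cB(Y_l)\vee\cB(Y_r)\big)'\qquad\text{and}\qquad
w^*Nw=\big(\cB(S_{l,\bot})\vee\cB(S_{r,\bot})\big)'.
\]
Both algebras contain $\cB(q)$. By strong additivity and Haag duality, its relative commutants in them are
\[
\cB(Y_l\cup q\cup Y_r)'=\cB(m)\qquad\text{and}\qquad
\cB(S_{l,\bot}\cup q\cup S_{r,\bot})'=\cB(S_{b,\top}).
\]
Since $V_{l,\top}\subset Y_l$ and $V_{r,\top}\subset Y_r$, this proves (a) and (b).

The inclusion $\cB(S_{b,\top})\barox\cB(q)\subset w^*Nw$ is a two-interval inclusion of $\cB$. It has finite index, so it admits a faithful normal conditional expectation (Appendix~\ref{app:index}). Composing this with a faithful normal state on the first tensor factor proves (c).
\end{proof}

This was our only use of the finite index hypothesis. We now fix a choice of $w$.

\subsection{The fusion of two vacuum sectors of $\cB$}
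The canonical gluing isomorphism of Appendix~\ref{app:gluing} identifies $H_l\boxtimes_{\cB(I)}H_r$ with $L^2\cB(S_{b,\top})$.

\begin{corollary}\label{cor:W0}
The isomorphism $\iota$ is implemented by a unique isomorphism of standard forms
\[
W_0\colon H_l\boxtimes_{\cB(I)}H_r\longrightarrow(L^2N)^Q.
\]
This unitary intertwines the actions of $\cB(V_l)$ and of $\cB(V_r)$.
\end{corollary}

\begin{proof}
By Propositions~\ref{prop:standard} and~\ref{prop:Q}, the target is a standard form for $\iota\cB(S_{b,\top})$. This gives $W_0$, with $W_0(a\xi b)=\iota(a)W_0(\xi)\iota(b)$. The algebra $\cB(V_l)$ commutes with both actions of $C$ on $L^2N$, so it acts on the target. By Proposition~\ref{prop:Q}(b), $W_0$ intertwines the actions of $\cB(V_{l,\top})$ and $\cB(V_{l,\bot})$, which generate $\cB(V_l)$. The same applies to $V_r$.
\end{proof}

\section{The $1\boxtimes1$-isomorphism}\label{sec:main}

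Let $D$ and $E$ be arbitrary defects. We assume that $H$ and $K$ are nonzero, as otherwise there is nothing to prove. Put
\[
M:=D(S_{l,\top})\barox E(S_{r,\top})\qquad\text{and}\qquad M_0:=D(V_{l,\top})\barox E(V_{r,\top}),
\]
so that $L^2M=H\otimes K$. The factor $C$ embeds in $M$. It commutes with $M_0$ by locality, and $M=M_0\vee C$ by strong additivity. In particular, $Q$ and $\iota\cB(m)$ are subalgebras of $M$ as well as of $N$.

Call a pair $(f,g)$ \emph{admissible} if $f\colon H_l\to H$ is $\cB(U_l)$-linear and $g\colon H_r\to K$ is $\cB(U_r)$-linear. Such a pair gives a map $f\boxtimes g\colon H_l\boxtimes_{\cB(I)}H_r\to\cH$. It also gives a $C$--$C$-bimodule map $f\otimes g\colon L^2N\to L^2M$, and hence a map $(L^2N)^Q\to(L^2M)^Q$.

Since $H_l$ and $H_r$ are faithful modules, there are admissible pairs $(f_i,g_k)$ with $\sum_if_if_i^*=1$ and $\sum_kg_kg_k^*=1$ (Appendix~\ref{app:modules}). Consequently,
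\begin{equation}\label{eq:total}
\text{the ranges of these maps are total in $\cH$, in $L^2M$, and in $(L^2M)^Q$, respectively.}
\end{equation}

\subsection{Connes fusion as a space of bimodule maps}

\begin{proposition}\label{prop:W}
There is a unique unitary $W\colon\cH\to(L^2M)^Q$ such that
\begin{equation}\label{eq:W}
W\circ(f\boxtimes g)=(f\otimes g)\circ W_0
\end{equation}
for every admissible pair. It intertwines the left and right actions of $D(V_{l,\top})$ and of $E(V_{r,\top})$. For $b$ in $\cB(m_l)$ or $\cB(m_r)$, it carries the left and right actions of $b$ to those of $\iota(b)$.
\end{proposition}

\begin{proof}
Let $(f,g)$ and $(\tilde f,\tilde g)$ be admissible. Haag duality for $\cB$ gives $\tilde f^*f\in\cB(V_l)$ and $\tilde g^*g\in\cB(V_r)$. So, by Corollary~\ref{cor:W0},
\[
W_0^*\,(\tilde f^*f\otimes\tilde g^*g)\,W_0=\tilde f^*f\boxtimes\tilde g^*g.
\]
This says that the prescription \eqref{eq:W} preserves inner products. By \eqref{eq:total}, it defines a unitary.

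If $a\in D(V_{l,\top})$, then $(\lambda(a)f,g)$ is again admissible. Applying \eqref{eq:W} to it gives $W\lambda(a)=\lambda(a)W$. The same argument works for $\rho(a)$ and for $E(V_{r,\top})$.

If $b$ lies in $\cB(m_l)$ or $\cB(m_r)$, then $f\boxtimes g$ intertwines $\lambda(b)$. The map $W_0$ carries $\lambda(b)$ to $\lambda(\iota b)$, and $f\otimes g$ intertwines $\lambda(\iota b)$ because $\iota b\in C$. Hence $W\lambda(b)=\lambda(\iota b)W$, and likewise for $\rho$.
\end{proof}

\subsection{The relative commutant}

\begin{proposition}\label{prop:R}
The inclusion $Q\subset M$ satisfies \eqref{eq:dense}, and
\[
Q'\cap M=M_0\vee\iota\cB(m).
\]
\end{proposition}

\begin{proof}
The inclusion $Q\subset N$ satisfies \eqref{eq:dense} by Proposition~\ref{prop:Q}(c). The products $N_0C$ span a weakly dense subspace of $N$, and right multiplication by $N_0$ preserves $(L^2N)^Q$. So the vectors $(t\xi)c$, with $t\in(L^2N)^Q$, $\xi\in L^2Q$, and $c\in C$, are already total in $L^2N$. Applying the $C$--$C$-bimodule maps $f\otimes g$ and using \eqref{eq:total}, we obtain \eqref{eq:dense} for $M$.

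Proposition~\ref{prop:standard} now provides expectations $\IE_N$ and $\IE_M$, which we define with the same state $\phi$. Let $c\in C$ and put $b:=\IE_N(c)$. As $c$ commutes with $N_0$ and $\IE_N$ is $N_0$-bilinear, $b$ commutes with $N_0$. Therefore
\[
b\in Q'\cap N\cap N_0'=Q'\cap C=\iota\cB(m).
\]
Let $\sigma:=f\otimes g$ for an admissible pair, and let $s\in(L^2N)^Q$ and $t\in(L^2M)^Q$. Since $\sigma$ intertwines $c$ and $b$, equation \eqref{eq:E} gives
\[
\big\langle\IE_M(c)\,\sigma s,t\big\rangle
=\big\langle c\,s\sqrt\phi,\;\sigma^*t\sqrt\phi\,\big\rangle
=\langle bs,\sigma^*t\rangle
=\langle b\,\sigma s,t\rangle.
\]
The elements $\sigma s$ are total, and $Q'\cap M$ acts faithfully on its standard form. So $\IE_M(c)=b$.

It follows that $\IE_M(ac)=a\,\IE_M(c)$ lies in $M_0\vee\iota\cB(m)$ for all $a\in M_0$ and $c\in C$. These products $ac$ span a $\sigma$-weakly dense subspace of $M$, and $\IE_M$ is normal. Hence $Q'\cap M=\IE_M(M)$ is contained in $M_0\vee\iota\cB(m)$. The opposite inclusion is clear.
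\end{proof}

\begin{theorem}\label{thm:standard}
The $P$--$P$-bimodule $\cH$ is a standard form for $P$, with cone
\[
\cH_+:=\{\xi\in\cH\mid W\xi\text{ is positive}\}.
\]
This cone does not depend on the choice of $w$.
\end{theorem}

\begin{proof}
The algebra $P$ is generated by $D(V_{l,\top})$, $\cB(m_l)$, $\cB(m_r)$, and $E(V_{r,\top})$. By Propositions~\ref{prop:W} and~\ref{prop:R}, conjugation by $W$ takes these to generators of $Q'\cap M$. It is therefore an isomorphism $P\to Q'\cap M$, and $W$ is a bimodule map over this isomorphism. By Proposition~\ref{prop:standard}, the target of $W$ is a standard form. This proves the first assertion.

Let $\tilde w$ be another choice, with associated $\tilde Q$, $\tilde\iota$, $\tilde W_0$, $\tilde W$. The unitary $z:=\tilde ww^*$ commutes with $\cB(Y_l)\barox\cB(Y_r)$, so it lies in $C$. Identify both $Q$ and $\tilde Q$ with $\cB(q)$. For every $C$--$C$-bimodule $\mathcal X$, composition with $\xi\mapsto z\xi z^*$ is a unitary $\theta\colon\mathcal X^Q\to\mathcal X^{\tilde Q}$. It preserves positivity when $\mathcal X$ is $L^2N$ or $L^2M$, and for $L^2N$ it carries $\iota$ to $\tilde\iota$. The uniqueness in Corollary~\ref{cor:W0} gives $\tilde W_0=\theta W_0$. Since $\theta$ commutes with every $f\otimes g$, equation \eqref{eq:W} gives $\tilde W=\theta W$. So the two cones coincide.
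\end{proof}

We write $\Omega_{D,E}\colon L^2P\to\cH$ for the unique isomorphism of standard forms. It is independent of $w$, and is therefore natural for isomorphisms of nets and defects.

\subsection{The main theorems}
In the next three statements, $\cB$ is an irreducible conformal net of finite index, $D$ is any $\cA$-$\cB$-defect, and $E$ is any $\cB$-$\cC$-defect.

\begin{maintheorem}\label{thm:defect}
The functor $D\circledast_\cB E$ is an $\cA$-$\cC$-defect.
\end{maintheorem}

\begin{proof}
Let $X_1\subset X$ be genuinely bicolored. By isotony for $D$ and $E$, modules that may be used in Definition~\ref{def:fusion} for $X$ may also be used for $X_1$. This proves isotony.

Next let $X_1$ and $X_2$ be any bicolored subintervals of $X$. If $X_i$ is white, set $X_i^+:=X_i$ and ${}^+\!X_i:=\emptyset$, and do the opposite if it is black. In all cases the image of $(D\circledast_\cB E)(X_i)$ is $D(X_i^+)\vee E({}^+\!X_i)$. If $X_1$ and $X_2$ have disjoint interiors, then so do $X_1^+$ and $X_2^+$. If they cover $X$, then $X_1^+$ and $X_2^+$ cover $X^+$. The same is true of the intervals ${}^+\!X_i$, and $D(X^+)$ commutes with $E({}^+\!X)$. So locality and strong additivity follow from the same axioms for $D$ and $E$.

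It is enough to check the vacuum axiom for $S^1_\top\subset S^1$. Every other instance is isomorphic to this one, possibly after exchanging the two halves of the circle. Let $X_0\subset S^1_\top$ be a white interval containing an end of $S^1_\top$. Under $\Omega_{D,E}$, the two actions of $a\in\cA(X_0)$ on $L^2P$ become $\lambda(a)\boxtimes1$ and $\rho(a)\boxtimes1$. The vacuum axiom for $D$ extends $\lambda$ and $\rho$ to an action of $\cA(X_0\cup jX_0)$ on $H$. This action commutes with $\cB(I)$, because its two halves do, and so it induces the required action on $\cH$. For a black interval, use $E$ instead.
\end{proof}

\begin{maintheorem}\label{thm:omega}
The canonical unitary $\Omega_{D,E}\colon L^2P\to H\boxtimes_{\cB(I)}K$ is an isomorphism of sectors of $D\circledast_\cB E$. Moreover, every isometric bimodule map between these two spaces is unitary.
\end{maintheorem}

\begin{proof}
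As a bimodule map, $\Omega_{D,E}$ intertwines the algebras of $S^1_\top$ and $S^1_\bot$. By strong additivity, it then intertwines the algebra of every bicolored subinterval of $S^1$. Any other isometric bimodule map differs from it by an isometry in $\Hom_{P,P}(L^2P,L^2P)=Z(P)$. Isometries in a commutative algebra are unitary.
\end{proof}

\begin{maintheorem}\label{thm:haag}
On $H\boxtimes_{\cB(I)}K$ we have
\[
(D\circledast_\cB E)(S^1_\top)'=(D\circledast_\cB E)(S^1_\bot).
\]
\end{maintheorem}

\begin{proof}
These algebras are the left and right actions of $P$ on a standard form.
\end{proof}

\begin{remark}
The map called $\Omega$ in \cite[(4.31)]{BDH3} is an isometric bimodule map. Theorem~\ref{thm:omega} thus shows that this particular map is unitary, which is the formulation of \cite[Thm.~6.2]{BDH3}. It agrees with ours up to a unitary in $Z(P)$, and we make no claim about that unitary.
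\end{remark}

\begin{remark}
The three theorems also hold when $\cB$ is a finite direct sum of irreducible nets of finite index. By locality and strong additivity, the central projections of $\cB$ are central in the algebras of $D$ and $E$ on genuinely bicolored intervals. So $\cH$ and $P$ split as direct sums over the summands of $\cB$.
\end{remark}

\subsection{Associativity}
Suppose that $\cC$ is also irreducible and of finite index. Let $F$ be a defect from $\cC$ to a fourth net, with vacuum sector $L$ on a third square. Both $(D\circledast E)\circledast F$ and $D\circledast(E\circledast F)$ assign to $S^1_\top$ the algebra generated on $H\boxtimes K\boxtimes L$ by the upper boundary of the three squares. We identify them in this way.

\begin{proposition}\label{prop:assoc}
We have $(\Omega_{D,E}\boxtimes1)\circ\Omega_{D\circledast E,F}=(1\boxtimes\Omega_{E,F})\circ\Omega_{D,E\circledast F}$.
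\end{proposition}

\begin{proof}
Formula \eqref{eq:W} makes sense for any $\cB(U_l)$-module $H$ and any $\cB(U_r)$-module $K$. Evaluating at $\sqrt\phi$ gives isometries $v_{H,K}\colon H\boxtimes K\to H\otimes K$ that are natural for module maps. Define $v'$ in the same way for $\cC$.

Apply naturality to the maps $K\to H\boxtimes K$ given by bounded vectors of $H$, and to the maps $K\to K\otimes L$ given by vectors of $L$. This yields $v'_{H\boxtimes K,L}=1\boxtimes v'_{K,L}$ and $v_{H,K\otimes L}=v_{H,K}\otimes1$. Naturality of $v$ for the $\cB(U_r)$-linear map $v'_{K,L}$ then gives
\[
(v_{H,K}\otimes1)\circ v'_{H\boxtimes K,L}=(1\otimes v'_{K,L})\circ v_{H,K\boxtimes L}.
\]
Call this isometry $v''$.

The two unitaries in the statement define two self-dual cones in $H\boxtimes K\boxtimes L$. The map $v'_{H\boxtimes K,L}$ sends the first into the cone of $L^2(P\barox F(S^1_\top))$. The map $v_{H,K}\otimes1$ is the inclusion of standard forms associated with the expectation $\IE_M\otimes\mathrm{id}$, so it preserves positivity. Hence $v''$ sends the first cone into the cone of $L^2(M\barox F(S^1_\top))$, and by symmetry it does the same to the second. The two cones therefore pair nonnegatively. Being self-dual, they are equal, and the result follows from the uniqueness of standard forms.
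\end{proof}

\appendix
\renewcommand{\thesubsection}{\thesection.\Roman{subsection}}

\section{Von Neumann algebras}\label{app:vN}

\subsection{Standard forms}
A \emph{standard form} of $A$ is a faithful $A$-module with an antiunitary involution $J$ and a self-dual cone fixed pointwise by $J$. One requires that $JAJ=A'$, that $JzJ=z^*$ for central $z$, and that each $aJaJ$ preserves the cone. The right action is $\xi a:=Ja^*J\xi$. Every isomorphism of algebras is implemented by a unique unitary that respects the involutions and cones \cite{Haagerup}. We write $L^2A$ for the standard form and $L^2_+A$ for its cone.

A faithful normal state $\omega$ is represented by a cyclic and separating vector $\sqrt\omega\in L^2_+A$, and the vectors $a\sqrt\omega\,a^*$ are dense in $L^2_+A$. We have $L^2(A\barox B)=L^2A\otimes L^2B$ and $(A\barox B)'=A'\barox B'$. See \cite[Ch.~IX]{Takesaki2}.

\subsection{Conditional expectations}\label{app:takesaki}
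Let $A\subset M$, and let $\omega$ be a faithful normal state on $M$. Takesaki's theorem \cite{Takesaki}, \cite[\S IX.4]{Takesaki2} says that an $\omega$-preserving normal conditional expectation $\IE\colon M\to A$ exists if and only if the modular group of $\omega$ preserves $A$.

In that case $a\sqrt{\omega|_A}\mapsto a\sqrt\omega$ is an isometric $A$--$A$-bimodule map $L^2A\to L^2M$ that intertwines the involutions. The compression of $x\in M$ to $L^2A$ is $\IE(x)$. The cone $L^2_+A$ maps into $L^2_+M$, and so $L^2_+A=L^2A\cap L^2_+M$ by self-duality.

\subsection{Modules and Connes fusion}\label{app:modules}
If $\mathcal X$ is a faithful $A$-module, then every $A$-module $\mathcal Y$ is a direct summand of $\mathcal X\otimes\ell^2$. In particular there are module maps $f_i\colon\mathcal X\to\mathcal Y$ with $\sum_if_if_i^*=1$. Any two faithful modules become isomorphic after tensoring with $\ell^2$. If $A$ is a factor and the commutants of both modules are infinite, then the modules are themselves unitarily isomorphic.

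Connes fusion \cite[\S3]{BDH0} is associative and has $L^2A$ as its unit. The assignment $(f,g)\mapsto f\boxtimes g$ on module maps respects composition and adjoints, and it is normal in each variable.

\section{Conformal nets}\label{app:nets}

\subsection{Axioms}
A conformal net \cite[\S1.1]{BDH1} is a continuous functor $\cB$ from oriented intervals to von Neumann algebras. It takes embeddings to injective homomorphisms or antihomomorphisms, according to orientation. It satisfies locality, strong additivity, and the vacuum axiom as in Definition~\ref{def:defect}, with the colors forgotten. There are two more axioms.
\begin{itemize}
\item \emph{Split property.} For disjoint $X_1,X_2\subset X$, multiplication extends to a homomorphism $\cB(X_1)\barox\cB(X_2)\to\cB(X)$.
\item \emph{Inner covariance.} A diffeomorphism of $X$ that is the identity near the ends is implemented by a unitary in $\cB(X)$.
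\end{itemize}
The net is \emph{irreducible} if its algebras are factors.

\subsection{The vacuum sector}
The vacuum sector $H_0(S)$ of a circle $S$ is the standard form of the algebra of one half of $S$, with the other half acting on the right through a reflection. It carries compatible actions of the algebras of all subintervals. Up to isomorphism it does not depend on the choices \cite[Cor.~1.16]{BDH1}. \emph{Haag duality} states that the algebras of two complementary intervals are mutual commutants on $H_0(S)$ \cite[Prop.~1.18]{BDH1}. For the circles $S_l$, $S_r$, $S_b$ we always use the upper half and the reflection $j$.

\subsection{Gluing vacuum sectors}\label{app:gluing}
The circle $S_b$ has a smooth structure, extending those of $S_b\cap S_l$ and $S_b\cap S_r$, for which $j$ is smooth and for which there is a canonical unitary
\[
H_0(S_l)\boxtimes_{\cB(I)}H_0(S_r)\;\cong\;H_0(S_b)
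\]
intertwining the actions of $\cB(S_b\cap S_l)$ and $\cB(S_b\cap S_r)$ \cite[Thm.~2.13, Cor.~2.20]{BDH1}. This holds for every conformal net. It expresses the fact that $H_0(S_r)\cong L^2\cB(I)$ is a unit for Connes fusion.

\subsection{Finite index}\label{app:index}
Cut a circle $S$ into four consecutive intervals $X_1,\dots,X_4$. The \emph{index} of an irreducible net $\cB$ is the minimal index of the two-interval inclusion
\[
\cB(X_1)\barox\cB(X_3)\;\subset\;\big(\cB(X_2)\vee\cB(X_4)\big)'
\]
on $H_0(S)$. It is the same for all such subdivided circles, as they are all diffeomorphic. A subfactor of finite index is the range of a faithful normal conditional expectation. This is part of Kosaki's definition of the index \cite{Kosaki}, which agrees with the definition by dualizable bimodules used in \cite{BDH3}; see \cite[\S7]{BDH0}.

\section{Diagram of dependencies}

\[
\begin{tikzpicture}[xscale=2.7,yscale=1.2,every node/.style={font=\small}]
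\node (a) at (0,1) {Lemma \ref{lem:infinite}};
\node (b) at (1,1) {Prop.~\ref{prop:Q}};
\node (c) at (2,1) {Cor.~\ref{cor:W0}};
\node (d) at (3,1) {Prop.~\ref{prop:W}};
\node (e) at (1,0) {Prop.~\ref{prop:standard}};
\node (f) at (2,0) {Prop.~\ref{prop:R}};
\node (g) at (3,0) {Thm.~\ref{thm:standard}};
\node (h) at (4.15,0) {Thms.~\ref{thmA}, \ref{thmB}, \ref{thmC}};
\foreach \x/\y in {a/b,b/c,c/d,d/g,e/c,e/f,b/f,f/g,g/h} {\draw[->] (\x)--(\y);}
\end{tikzpicture}
\]

\end{document}
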